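\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{The representation function of a multiplicative basis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A set $B\subseteq\N$ is a multiplicative basis of order $h$ if every large integer is a product of $h$ elements of $B$. Erd\H{o}s ($h=2$) and Nathanson ($h\ge3$) proved that the number $r_B(n)$ of such representations is unbounded, which is the multiplicative form of the Erd\H{o}s--Tur\'an conjecture. We show that the slowest possible growth of $r_B(n)$ is a power of $\log n$ whose exponent lies between $\log_2\binom{h}{\lfloor h/2\rfloor}$ and $h-1$, and exceeds $1$ for every $h\ge3$. Hence the logarithmic strengthening of the Erd\H{o}s--Tur\'an conjecture holds for multiplicative bases of every order $h\ge 3$, and in these orders the Erd\H{o}s--Tetali theorem has no multiplicative analogue.

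For $h=2$, Erd\H{o}s also proved that $r_B$ is unbounded as soon as a positive proportion of the integers is represented. We show that the optimal exponent in this theorem is $\frac{\log 2}{2}$, and that for order $h$ it is $\log h-1+o(1)$ as $h\to\infty$.
\end{abstract}

\maketitle

\section{Introduction}
Fix an integer $h\ge2$. For $B\subseteq\N$, let $r_B(n)$ be the number of ordered $h$-tuples of elements of $B$ with product $n$. We say that $n$ is \emph{represented} if $r_B(n)\ge1$, and that $B$ is a \emph{multiplicative basis of order $h$} if all large integers are represented. The study of $r_B$ is modelled on an additive problem. Erd\H{o}s and Tur\'an~\cite{ET41} conjectured in 1941 that the representation function of an additive basis is unbounded. Erd\H{o}s~\cite{Erd56} for $h=2$, and Erd\H{o}s and Tetali~\cite{ET90} for all $h$, found additive bases in which $n$ has $\Theta(\log n)$ representations. The logarithmic strengthening of the conjecture, also due to Erd\H{o}s, asserts that $o(\log n)$ is impossible.

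In 1964, Erd\H{o}s~\cite{Erd64} proved the multiplicative form of the conjecture for $h=2$, even under the weaker assumption that the represented integers have positive upper density. Ne\v{s}et\v{r}il and R\"odl~\cite{NR85} derived the statement for bases from Ramsey's theorem, and Nathanson~\cite{Nat87,Nat20} extended it to every order. These results leave open how fast $r_B$ has to grow, and in particular whether $\log n$ is the right scale. We show that for $h\ge3$ it is not.

\subsection{Main results}
Put
\[
\alpha_3:=\log_36,\qquad \alpha_h:=\log_2\binom{h}{\lfloor h/2\rfloor}\quad\text{for }h\ne3.
\]

\begin{theorem}\label{thm-basis}
Let $h\ge2$.
\begin{enumerate}
\item[(i)] There is $c_h>0$ such that every multiplicative basis $B$ of order $h$ satisfies, for all large $x$,
\[
\max_{n\le x}r_B(n)\ge c_h\left(\frac{\log x}{\log\log x}\right)^{\alpha_h}.
\]
\item[(ii)] There is a set $B$ which represents every positive integer and satisfies
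\[
r_B(n)\le(\log n)^{h-1+o(1)}.
\]
\end{enumerate}
\end{theorem}

We have $\alpha_2=1$, $\alpha_3\approx1.63$, $\alpha_4\approx2.58$, and $\alpha_h=h-\frac12\log_2h+O(1)$. So the optimal exponent is $1$ for $h=2$ and is $h-O(\log h)$ in general. As $\alpha_h>1$ for $h\ge3$, every multiplicative basis of order at least three has
\[
\limsup_{n\to\infty}\frac{r_B(n)}{\log n}=\infty .
\]

The answer is very different in the density setting of Erd\H{o}s's theorem. Let
\[
\beta_h:=\frac{\log h!}{h},\qquad \beta_h^-:=\frac{\log h!}{h+\max\{0,\log h-1\}}.
\]

\begin{theorem}\label{thm-density}
Let $h\ge2$.
\begin{enumerate}
\item[(i)] If the integers represented by $B$ have positive upper density, then for every $\eps>0$ there are infinitely many $n$ with $r_B(n)\ge(\log n)^{\beta_h^--\eps}$.
\item[(ii)] There is a set $B$ which represents a set of integers of density one and satisfies $r_B(n)\le(\log n)^{\beta_h+o(1)}$.
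\end{enumerate}
\end{theorem}

For $h=2$ the two exponents coincide, so the optimal exponent in Erd\H{o}s's density theorem is
\[
\frac{\log2}{2}\approx0.3466 .
\]
For $h=3$ they are about $0.578$ and $0.597$. In general they differ by $O((\log h)^2/h)$, and both equal $\log h-1+o(1)$ as $h\to\infty$. Allowing an exceptional set of density zero therefore lowers the exponent from about $h$ to about $\log h$. For a fixed $h\ge3$, neither theorem gives the exact exponent.

\subsection{Related results}
Our lower bounds follow the plan of Erd\H{o}s~\cite{Erd64}, who viewed the elements of $B$ as edges of a hypergraph and found complete partite subhypergraphs using~\cite{Erd64b}. For $h=2$ and sufficiently dense sequences, bounds of the shape $(\log n)^c$ with an unspecified $c>0$ go back to Erd\H{o}s and to Erd\H{o}s and Szemer\'edi~\cite{ES76}. For $h\ge3$ we know of no earlier bound beyond what Ramsey's theorem gives. The least possible counting function of a multiplicative basis was studied by Raikov~\cite{Rai38} and by Pach and S\'andor~\cite{PS18}.

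Our constructions are random, as in~\cite{Erd56,ET90}, with probabilities based on the coefficients of $\zeta(s)^{1/h}$. One difficulty has no additive counterpart. If $n$ has one huge prime factor, then in every representation all factors but one are tiny, and they supply too little randomness for a union bound over $n$. We overcome this by letting the random variable which decides whether $b\in B$ ignore the largest prime factor of $b$.

\medskip

\noindent\textbf{Organisation of the paper.} The lemmas we need are collected in Section~\ref{sec-prelim}. Theorem~\ref{thm-basis} is proved in Section~\ref{sec-basis} and Theorem~\ref{thm-density} in Section~\ref{sec-density}. Section~\ref{sec-conclude} discusses the remaining gaps.

\section{Preliminaries}\label{sec-prelim}
Implied constants may depend on $h$. The letter $p$ denotes a prime. We write $\omega(n)$ and $\Omega(n)$ for the number of prime factors of $n$ without and with multiplicity, and $P(n)$ for the largest one, with $P(1):=1$.

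\subsection{Number theoretic tools}
We use Mertens's estimate $\sum_{p\le y}1/p=\log\log y+C+O(1/\log y)$ and the following case of the Tur\'an--Kubilius inequality; see~\cite{Ten}.

\begin{lemma}\label{lem-TK}
Let $Q$ be a set of primes not exceeding $x$, and let $\sigma:=\sum_{p\in Q}1/p$. Then
\[
\sum_{n\le x}\big(|\{p\in Q:p\mid n\}|-\sigma\big)^2\ll x\sigma .
\]
\end{lemma}

For $0\le z\le1$, let $\tau_z(n)$ be the coefficient of $n^{-s}$ in $\zeta(s)^z$. This function is multiplicative, with
\begin{equation}\label{eq-tau}
\tau_z(p^a)=\prod_{j=1}^a\left(1-\frac{1-z}{j}\right).
\end{equation}
Thus $0\le\tau_z\le\tau_1=1$, and $\tau_z(p^a)\asymp(a+1)^{z-1}$ for fixed $z>0$. Under Dirichlet convolution, $\tau_y*\tau_z=\tau_{y+z}$. We set
\[
w:=\tau_{1/h},\qquad \widetilde w:=\tau_{1-1/h}.
\]
By~\eqref{eq-tau}, $w(d)\le h\,w(pd)$ for all $d$ and $p$.

\begin{lemma}\label{lem-conv}
Let $1\le s\le h$ and $y\in\N$.
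\begin{enumerate}
\item[(a)] For any positive integers $c_1,\dots,c_s$,
\[
\sum_{u_1^{c_1}\cdots u_s^{c_s}=y}w(u_1)\cdots w(u_s)\le(s/h)^{\omega(y)}.
\]
\item[(b)] If $Y\ge1$ and $q(u):=\min\{1,Y^{1-1/h}w(u)\}$, then
\[
\sum_{u_1\cdots u_s=y}q(u_1)\cdots q(u_s)\le Y^{s-1}.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The sum is multiplicative in $y$. Its value $f_A$ at $p^A$ is the coefficient of $z^A$ in
\[
\prod_{i=1}^s(1-z^{c_i})^{-1/h}=\exp\Big(\sum_{m\ge1}\frac{a_mz^m}{m}\Big),\qquad a_m:=\frac1h\sum_{i:\,c_i\mid m}c_i .
\]
Hence $f_0=1$ and $Af_A=\sum_{m=1}^Aa_mf_{A-m}$. Since $\sum_{m\le A}a_m=\frac1h\sum_ic_i\lfloor A/c_i\rfloor\le As/h$, induction gives $f_A\le s/h$ for all $A\ge1$.

(b) Let $\theta:=(1-1/s)/(1-1/h)\in[0,1]$. The inequality $(1-x)^\theta\le1-\theta x$ and~\eqref{eq-tau} give $w^\theta\le\tau_{1/s}$. So $q\le(Y^{1-1/h}w)^\theta\le Y^{1-1/s}\tau_{1/s}$, and the $s$-fold convolution of $\tau_{1/s}$ is $1$.
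\end{proof}

\subsection{Hypergraph tools}
The lower bounds use a weighted form of Erd\H{o}s's theorem~\cite{Erd64b} on complete partite hypergraphs.

\begin{lemma}\label{lem-box}
Let $v\ge2$ and $0<\rho\le1$. Let $V_0,\dots,V_t$ be finite sets, each with a measure of total mass at most $1$, and let $F\subseteq V_0\times\dots\times V_t$ have product measure at least $\rho$. Suppose that for $1\le i\le t$ every point of $V_i$ has measure at most $(\rho/2)^{v^i}/v^2$. Then there are $s\in V_0$ and $v$-element sets $W_i\subseteq V_i$ with $\{s\}\times W_1\times\dots\times W_t\subseteq F$.
\end{lemma}
\begin{proof}
We choose $W_1,W_2,\dots$ in turn. Let $F_i$ be the set of points of $V_0\times V_{i+1}\times\dots\times V_t$ which give an element of $F$ together with every point of $W_1\times\dots\times W_i$. We maintain that $F_i$ has measure at least $\rho_i:=2(\rho/2)^{v^i}$, as is true for $F_0=F$.

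For $(x_1,\dots,x_v)\in V_i^v$, let $g(x_1,\dots,x_v)$ be the measure of the set of points of $V_0\times V_{i+1}\times\dots\times V_t$ which give an element of $F_{i-1}$ together with each $x_j$. By H\"older's inequality, the integral of $g$ is at least $\rho_{i-1}^v\ge2\rho_i$. Tuples with a repeated entry contribute at most $\binom v2(\rho/2)^{v^i}/v^2\le\rho_i$. So $g\ge\rho_i$ at some tuple with distinct entries, and these entries form $W_i$. Finally take any $s\in F_t$.
\end{proof}

\subsection{Probabilistic tools}
In this subsection, $\cR$ is a random subset of a countable set $\Gamma$, containing each $\gamma$ independently with probability $q(\gamma)>0$. For finite $S\subseteq\Gamma$ put $q[S]:=\prod_{\gamma\in S}q(\gamma)$. For upper tails we use the moment argument of Janson, Oleszkiewicz and Ruci\'nski~\cite{JOR}.

\begin{lemma}\label{lem-upper}
Let $S_1,\dots,S_N\subseteq\Gamma$ be sets of size at most $h$, not necessarily distinct, and let $X$ be the number of $i$ with $S_i\subseteq\cR$. Let $t\in\N$ and $M>0$, and suppose that $\sum_iq[S_i\setminus G]\le M$ for every $G\subseteq\Gamma$ with $|G|\le ht$. Then $\pr(X\ge eM)\le e^{-t}$.
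\end{lemma}
\begin{proof}
Conditioned on $\cR$ containing any $j<t$ given sets $S_i$, the mean of $X$ is at most $M$. Thus $\E X^{j+1}\le M\,\E X^j$, so $\E X^t\le M^t$, and Markov's inequality applies.
\end{proof}

\begin{lemma}\label{lem-cover}
Let $\bS$ be a random subset of $\Gamma$ taking finitely many values, each of size at most $h$. Suppose that $\pr(U\subseteq\bS)\le\eta\, q[U]$ for every finite non-empty $U$. Then, with probability at least $1-\exp(-2^{-h}/\eta)$, the set $\cR$ contains one of the values of $\bS$.
\end{lemma}
\begin{proof}
We may assume that $\emptyset$ is not a value. Give each value $S$ a weight $a_S>0$. By Janson's inequality~\cite[Theorem 2.18]{JLR}, the probability that $\cR$ contains no value is at most $\exp(-\mu^2/\Delta)$, where
\[
\mu:=\sum_Sa_Sq[S],\qquad \Delta:=\sum_{S\cap S'\ne\emptyset}a_Sa_{S'}q[S\cup S'],
\]
and the last sum is over ordered pairs, including $S=S'$. (For integer weights, take $a_S$ copies of $S$, distinguished by dummy elements of probability one. Real weights follow by scaling and continuity.) With $a_S:=\pr(\bS=S)/q[S]$ we get $\mu=1$ and
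\[
\Delta\le\sum_{U\ne\emptyset}\frac{\pr(U\subseteq\bS)^2}{q[U]}\le\eta\sum_U\pr(U\subseteq\bS)\le2^h\eta .\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm-basis}}\label{sec-basis}
\subsection{Lower bound}
Let $v:=3$ if $h=3$, and $v:=2$ otherwise. By the definition of $\alpha_h$, any $v$-element set supports a multiset of size $h$ with exactly $v^{\alpha_h}$ orderings.

Let $t$ be large, and put $k:=3ht$ and $N:=2^{4hv^t}$. Split the first $kN$ primes into classes $Q_1,\dots,Q_k$ of size $N$. For $I\subseteq\{1,\dots,k\}$, let $Q_I$ be the set of products of one prime from each class $Q_j$ with $j\in I$, so that $Q_\emptyset=\{1\}$. Every element of $Q_{\{1,\dots,k\}}$ is at least $2^k$ and is therefore represented. So it has a divisor in $B\cap Q_I$ for some $I$ with $|I|\ge3t$. One such $I$ serves at least a proportion $2^{-k}$ of these elements, and for this $I$ we have $|B\cap Q_I|\ge2^{-k}|Q_I|$.

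The numbers $m_i:=\lceil tv^{i-t}\rceil$, $1\le i\le t$, have sum at most $3t$. Hence we can partition $I$ into sets $I_0,\dots,I_t$ with $|I_i|=m_i$ for $i\ge1$. Give $V_i:=Q_{I_i}$ the uniform probability measure. For $i\ge1$,
\[
|V_i|=N^{m_i}\ge2^{4htv^i}\ge v^22^{(k+1)v^i}.
\]
Lemma~\ref{lem-box} with $\rho=2^{-k}$ now gives $s\in V_0$ and $v$-element sets $W_i\subseteq V_i$ such that $sx_1\cdots x_t\in B$ whenever $x_i\in W_i$ for all $i$.

Take a multiset $M_i$ of size $h$ on $W_i$ with $v^{\alpha_h}$ orderings, and let
\[
n:=s^h\prod_{i=1}^t\prod_{y\in M_i}y .
\]
Choosing an ordering $(x_{i1},\dots,x_{ih})$ of each $M_i$ gives a representation of $n$ whose $j$-th factor is $sx_{1j}\cdots x_{tj}$. These representations are distinct, because different $V_i$ involve different primes. Thus $r_B(n)\ge v^{t\alpha_h}$. All primes used are at most $(kN)^2$, so $\log n\le Ctv^t$ for some $C=C(h)$. The largest $t$ with $Ctv^t\le\log x$ satisfies $v^t\gg\log x/\log\log x$, which proves part~(i).

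\subsection{Upper bound}
Write $b^*:=b/P(b)$. Let $\xi_1,\xi_2,\dots$ be independent and uniform on $[0,1]$, and define
\begin{gather*}
Y(b):=C_0\log(16b)\exp\big((\log\log(16b))^{3/4}\big),\\
B:=\{b\in\N:\ \xi_{b^*}\le Y(b)^{1-1/h}w(b^*)\}.
\end{gather*}
We first fix a large $m_0=m_0(h)\ge4$, and then take $C_0\ge3$ with $C_0^{1-1/h}w(d)\ge1$ for all $d\le m_0$. In particular, $b\in B$ whenever $b^*\le m_0$. We will show that each of the two properties in part~(ii) fails with probability at most $1/4$.

By the \emph{top primes} of an integer we mean its $h$ largest prime factors, counted with multiplicity and padded with ones if there are fewer than $h$.

\subsubsection{Typical factorisations}
The $h$-fold convolution of $w$ is $1$, so the weights $w(d_1)\cdots w(d_h)$ form a probability distribution on the factorisations $m=d_1\cdots d_h$. For $m>m_0$ put
\[
\ell:=\log m,\qquad \lambda:=\log\ell,\qquad \Lambda:=\ell^{1-1/h}\exp(\lambda^{2/3}).
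\]
Call a factorisation \emph{typical} if for every $j$,
\begin{itemize}
\item[(F1)] $\log(P(m)d_j)\ge\ell/\lambda^2$; and
\item[(F2)] $w(d_j)\ge1/\Lambda$ or $\widetilde w(m/d_j)\le\ell^{-1/h}$.
\end{itemize}

\begin{claim}\label{cl-typical}
For $m>m_0$, a random factorisation of $m$ is typical with probability at least $1/2$.
\end{claim}
\begin{proof}
By symmetry it is enough to show that $d:=d_1$ satisfies (F1) and (F2) with probability $1-o(1)$ as $m\to\infty$. The law of $d$ is $w(d)\widetilde w(m/d)$. Write $m=\prod p^{A_p}$ and $d=\prod p^{a_p}$. The $a_p$ are independent, and $\pr(a_p=a)\asymp(a+1)^{1/h-1}(A_p-a+1)^{-1/h}$. Summing over $a$, we get for $0<\eps\le1$ that
\begin{equation}\label{eq-tail}
\pr\big(\min\{a_p+1,\ A_p-a_p+1\}\le\eps(A_p+1)\big)\ll\eps^{1/h}.
\end{equation}

If $A_p\log p\ge\ell/\lambda$ for some $p$, then (F1) follows from~\eqref{eq-tail} with $\eps=1/\lambda$, as $\log(P(m)d)\ge(a_p+1)\log p$. Otherwise $\log d$ has variance at most $\sum_p(A_p\log p)^2\le\ell^2/\lambda$. Its mean is $\ell/h$, so (F1) follows from Chebyshev's inequality.

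For (F2), let $Z:=-\log w(d)$, $\widetilde Z:=-\log\widetilde w(m/d)$ and $\mu:=\E\widetilde Z$. The entropy of the whole factorisation is $h\,\E Z$, and that of a single factor is $\E Z+\mu$. Since $h-1$ factors determine the last one, $h\,\E Z\le(h-1)(\E Z+\mu)$, that is,
\begin{equation}\label{eq-entropy}
\E Z\le(h-1)\mu .
\end{equation}
Both $Z$ and $\widetilde Z$ are sums of independent terms, one for each $p\mid m$. These terms are $(1-1/h)\log(a_p+1)+O(1)$ and $\frac1h\log(A_p-a_p+1)+O(1)$ respectively, and by~\eqref{eq-tail} each has variance $O(1)$. Moreover $\pr(a_p<A_p)=1-w(p^{A_p})\ge1/2$, and when $a_p<A_p$ the prime $p$ contributes at least $\log\frac{h}{h-1}$ to $\widetilde Z$. So $\mu\gg\omega(m)$, and both variances are $O(\mu)$. With probability $1-o(1)$, therefore, $Z$ and $\widetilde Z$ are within $\lambda^{1/8}\mu^{1/2}$ of their means. Assume that this is so.

If $\mu\ge\lambda$, then $\widetilde Z\ge\lambda/2\ge\lambda/h$. If $\mu<\lambda$, then~\eqref{eq-entropy} gives $Z\le(h-1)\widetilde Z+h\lambda^{5/8}$, so that $Z>\log\Lambda=(1-1/h)\lambda+\lambda^{2/3}$ implies $\widetilde Z\ge\lambda/h$. In both cases (F2) holds.
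\end{proof}

\subsubsection{Every integer is represented}
\begin{claim}\label{cl-cover}
Let $m>m_0$. With probability at least $1-m^{-2}$, there is a typical factorisation of $m$ with $\xi_{d_j}\le\Lambda w(d_j)$ for all $j$.
\end{claim}
\begin{proof}
Let $\cR:=\{d:\xi_d\le\Lambda w(d)\}$, so that $q(d)=\min\{1,\Lambda w(d)\}$. Take a random factorisation conditioned to be typical, and let $\bS$ be the set of its factors $d_j$ with $q(d_j)<1$. We need $\cR$ to contain a value of $\bS$.

Let $U=\{u_1,\dots,u_s\}$ be a set of size $s\ge1$ contained in some value of $\bS$. Summing over the positions of the $u_i$ in the factorisation and using Claim~\ref{cl-typical}, we get
\[
\pr(U\subseteq\bS)\le2h^s\,\tau_{1-s/h}\Big(\frac{m}{u_1\cdots u_s}\Big)\prod_{i=1}^sw(u_i)
=2h^s\,\tau_{1-s/h}\Big(\frac{m}{u_1\cdots u_s}\Big)\Lambda^{-s}q[U].
\]
If $s=1$, the value of $\tau_{1-s/h}$ here is at most $\ell^{-1/h}$ by (F2). If $s\ge2$, it is at most $1$, and $\Lambda^{-s}\le\ell^{-1}\exp(-\lambda^{2/3})$. So Lemma~\ref{lem-cover} applies with $\eta=2h^h\ell^{-1}\exp(-\lambda^{2/3})=o(1/\log m)$.
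\end{proof}

With probability at least $3/4$, the conclusion of Claim~\ref{cl-cover} holds for all $m>m_0$. Assume this. Let $n\in\N$ have top primes $P_1,\dots,P_h$, and put $m:=n/(P_1\cdots P_h)$. For any factorisation $m=d_1\cdots d_h$, the numbers $b_j:=P_jd_j$ have product $n$ and satisfy $b_j^*=d_j$. If $m\le m_0$, they all lie in $B$. Otherwise take the factorisation from Claim~\ref{cl-cover}. As $P_j\ge P(m)$, (F1) gives $\log b_j\ge\ell/\lambda^2$, whence
\[
Y(b_j)^{1-1/h}\ge\ell^{1-1/h}\lambda^{-2}\exp\big(\tfrac12(\lambda-2\log\lambda)^{3/4}\big)\ge\Lambda .
\]
So again all $b_j$ lie in $B$, and $n$ is represented.

\subsubsection{Counting representations}
Fix $n\ge2$, and put $Y:=Y(n)$ and $t:=\lceil3\log n\rceil$. Now let $\cR:=\{d:\xi_d\le Y^{1-1/h}w(d)\}$, so that $q$ is as in Lemma~\ref{lem-conv}(b). Since $Y(b)$ is increasing, $r_B(n)$ is at most the number of factorisations $n=b_1\cdots b_h$ with $\{b_1^*,\dots,b_h^*\}\subseteq\cR$. We will prove that
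\begin{equation}\label{eq-M}
\sum_{b_1\cdots b_h=n}q\big[\{b_1^*,\dots,b_h^*\}\setminus G\big]\ll Y^{h-1}(\log Y)^h\qquad\text{whenever }|G|\le ht .
\end{equation}
Lemma~\ref{lem-upper} then gives $r_B(n)\ll Y^{h-1}(\log Y)^h=(\log n)^{h-1+o(1)}$ with probability at least $1-n^{-3}$. As $\sum_{n\ge2}n^{-3}<1/4$, this will finish the proof.

Note that $|G|\ll Y$. Write $P_j:=P(b_j)$ and $d_j:=b_j^*$. We sort the factorisations by the set $I:=\{j:d_j\in G\}$ and by the pattern of equalities among the $d_j$ with $j\notin I$. There are $O(1)$ classes, so we may fix one. Suppose that the $d_j$ with $j\notin I$ take $s$ distinct values, with multiplicities $c_1,\dots,c_s$.

\medskip\noindent\textbf{Case 1:} $s=h$. As $w(d_j)\le h\,w(b_j)$, the class contributes at most
\[
Y^{h-1}h^h\sum_{b_1\cdots b_h=n}w(b_1)\cdots w(b_h)=h^hY^{h-1}.
\]

\noindent\textbf{Case 2:} $s=0$. At the cost of a factor $h$, assume that $P_h$ is the least of the $P_j$. There are $O(Y^{h-1})$ choices for $d_1,\dots,d_{h-1}\in G$, and they determine $P_1\cdots P_hd_h$. Since every $P_j$ is at least $P_h\ge P(d_h)$, the $P_j$ are the top primes of this number. This leaves at most $h!$ factorisations, so the class contributes $O(Y^{h-1})$.

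\medskip\noindent\textbf{Case 3:} $0<s<h$. Let $i:=|I|$, so that $s\le h-i$. There are $O(Y^i)$ choices for the $d_j$ with $j\in I$. Given these, put $n':=n/\prod_{j\in I}d_j$ and $k:=\omega(n')$. There are at most $(k+1)^h$ choices for $P_1,\dots,P_h$, and $y:=n'/(P_1\cdots P_h)$ has $\omega(y)\ge k-h$. The remaining factors contribute at most
\[
\Sigma:=\sum_{u_1^{c_1}\cdots u_s^{c_s}=y}q(u_1)\cdots q(u_s).
\]
Lemma~\ref{lem-conv}(a) gives $\Sigma\le Y^s(1-1/h)^{\omega(y)}$. We also have $\Sigma\le Y^{h-i-1}$. For $s<h-i$ this follows from the previous bound, while for $s=h-i$ all multiplicities are $1$ and it is Lemma~\ref{lem-conv}(b). Therefore
\[
(k+1)^h\,\Sigma\le Y^{h-i-1}(k+1)^h\min\{1,\ Y(1-1/h)^{k-h}\}\ll Y^{h-i-1}(\log Y)^h,
\]
uniformly in $k$. So the class contributes $O(Y^{h-1}(\log Y)^h)$.

\medskip
This proves~\eqref{eq-M}, and with it Theorem~\ref{thm-basis}.

\section{Proof of Theorem~\ref{thm-density}}\label{sec-density}
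\subsection{Lower bound}
Here we can no longer choose the primes ourselves. Instead we use that the logarithms of the prime factors of a typical integer grow geometrically, as Lemma~\ref{lem-box} requires.

Put $c:=\max\{0,\log h-1\}$ and $\kappa:=1/(h+c)$, so that $\beta_h^-=\kappa\log h!$ and $1-c\kappa=h\kappa$. Fix a small $\eps>0$. There are $\delta>0$ and arbitrarily large $x$ for which at least $2\delta x$ integers up to $x$ are represented. Take such an $x$ and let $L:=\log\log x$. Write $\omega(n,u)$ for the number of primes $p\mid n$ with $\log\log p\le u$. Applying Lemma~\ref{lem-TK} for $O(1/\eps)$ equally spaced values of $u$, and using monotonicity in $u$, we see that all but $o(x)$ integers $n\le x$ satisfy
\begin{equation}\label{eq-normal}
|\omega(n,u)-u|\le\eps L\qquad\text{for all }0\le u\le L .
\end{equation}

Let $u_0:=(c\kappa+3\eps)L$ and $t:=\lfloor(\kappa-3\eps)L\rfloor$. A represented $n\le x$ satisfying~\eqref{eq-normal} has at least $(h\kappa-5\eps)L\ge ht$ distinct prime factors with $\log\log p>u_0$. So some divisor $b\in B$ of $n$ is divisible by $t$ of them, say $p_1<\dots<p_t$. By~\eqref{eq-normal} we have $i\le\log\log p_i-u_0+2\eps L$. Also $i\log h\le i+c\kappa L$ for $i\le t$. Hence
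\begin{equation}\label{eq-large}
\log p_i\ge h^ie^{\eps L}\qquad\text{for }1\le i\le t .
\end{equation}

Let $B'$ be the set of $b\in B\cap[1,x]$ having prime factors $p_1<\dots<p_t$ which satisfy~\eqref{eq-large}, and fix such primes for each $b\in B'$. At least $\delta x$ integers up to $x$ have a divisor in $B'$, so $\sum_{b\in B'}1/b\ge\delta$. Colour the primes at random with colours $1,\dots,t$. By averaging, there is a colouring for which the $b\in B'$ with $p_i$ of colour $i$ for every $i$ have reciprocal sum at least $\delta t^{-t}$.

Let $V_0$ be the set of positive integers up to $x$, where $s$ has measure $1/(2s\log x)$. For $i\ge1$, let $V_i$ be the set of primes $p\le x$ of colour $i$ with $\log p\ge h^ie^{\eps L}$, where $p$ has measure $1/(2pL)$. All total masses are at most $1$. The tuples whose product lies in $B\cap[1,x]$ have measure at least
\[
\rho:=\frac{\delta}{2(2tL)^t\log x}=\exp(-O(L\log L)).
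\]
For large $x$ and $i\ge1$, each point of $V_i$ has measure at most $\exp(-h^ie^{\eps L})\le(\rho/2)^{h^i}/h^2$. So Lemma~\ref{lem-box} with $v=h$ gives an integer $s$ and disjoint sets $W_1,\dots,W_t$ of $h$ primes each, such that $sp_1\cdots p_t\in B\cap[1,x]$ whenever $p_i\in W_i$ for all $i$. Ordering each $W_i$ in all possible ways, we find that $n:=s^h\prod_i\prod_{p\in W_i}p$ satisfies $n\le x^h$ and
\[
r_B(n)\ge(h!)^t\gg(\log x)^{(\kappa-3\eps)\log h!}.
\]
As $x$ can be arbitrarily large and $\eps$ arbitrarily small, part~(i) follows.

\subsection{Upper bound}
This time, membership of $B$ will depend only on the rough sizes of the prime factors. Divide the primes into the \emph{bins}
\[
Q_0:=\{p:\log\log p<1\},\qquad Q_j:=\{p:\sqrt j\le\log\log p<\sqrt{j+1}\}\quad(j\ge1).
\]
By Mertens's estimate, $\sigma_j:=\sum_{p\in Q_j}1/p\ll(j+1)^{-1/2}$. Call $d$ \emph{spread} if it is squarefree and has at most one prime factor in each bin. Its \emph{type} $T(d)$ is the set of indices of the bins which contain one.

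For a finite non-empty set $T$ of non-negative integers, let $u(T):=\sqrt{\max T}$. Writing $u=u(T)$, we call $T$
\begin{itemize}
\item \emph{admissible} if $|T|\le u/h+u^{3/4}$;
\item \emph{regular} if $\big||T|-u\big|\le4u^{2/3}$ and at least $u^{1/2}$ elements $j\in T$ satisfy $\sqrt j\ge u-2u^{2/3}$.
\end{itemize}
Let $\cR$ be a random family containing each finite non-empty $T$ independently with probability $q(T):=\min\{1,|T|^3h^{-|T|}\}$. Let $B$ consist of all products $md$ such that $d$ is spread, $T(d)$ is an admissible member of $\cR$, and $\Omega(m)\le u(T(d))^{3/4}$. We show that $B$ almost surely has both required properties.

\subsubsection{Almost every integer is represented}
\begin{claim}\label{cl-split}
Almost surely, every regular $T$ with $u(T)$ sufficiently large has a partition into admissible sets $T_1,\dots,T_h\in\cR$ with $u(T_i)\ge u(T)/2$.
\end{claim}
\begin{proof}
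Let $u:=u(T)$ be large, and send each element of $T$ independently to one of $h$ parts, chosen uniformly. With probability at least $1/2$, every part $T_i$ satisfies $\big||T_i|-u/h\big|\le5u^{2/3}$ and $u(T_i)\ge u-2u^{2/3}$, and is therefore admissible. Condition on this event and put $\bS:=\{T_1,\dots,T_h\}$. If $U$ is a non-empty subset of a value of $\bS$, then
\[
\pr(U\subseteq\bS)\le2h^h\prod_{T'\in U}h^{-|T'|}\ll u^{-3}q[U].
\]
By Lemma~\ref{lem-cover}, $T$ has no suitable partition with probability at most $\exp(-c'u^3)$ for some $c'=c'(h)>0$. There are $2^J$ sets with maximum $J$, and $\sum_J2^J\exp(-c'J^{3/2})$ converges. The Borel--Cantelli lemma completes the proof.
\end{proof}

Let $L:=\log\log x$. Write each $n\le x$ as $mn'$, where $m$ collects the prime factors from those bins which contain at least two prime factors of $n$, counted with multiplicity. Then $n'$ is spread, and the average of $\Omega(m)$ over $n\le x$ is
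\[
\ll\sum_{j\le L^2}\sigma_j^2+\sum_p\sum_{a\ge2}p^{-a}\ll\log L .
\]
Together with Lemma~\ref{lem-TK}, this shows that all but $o(x)$ integers $n\le x$ satisfy $\Omega(m)\le L^{1/2}$ and $|\omega(n)-L|\le L^{2/3}$, and have at least $L^{2/3}/2$ distinct prime factors with $\log\log p>L-L^{2/3}$. For such $n$, at least $L^{2/3}/3$ elements $j$ of $T:=T(n')$ have $\sqrt j\ge L-L^{2/3}-1$, while $u(T)\le L$. It follows that $T$ is regular. The partition from Claim~\ref{cl-split} gives a factorisation $n'=d_1\cdots d_h$ with $T(d_i)=T_i$. Since $\Omega(m)\le u(T_1)^{3/4}$, all factors of $n=(md_1)d_2\cdots d_h$ lie in $B$.

\subsubsection{Counting representations}
\begin{claim}\label{cl-types}
Almost surely, the following holds for all large $J$ and all $v_0,\dots,v_J\in\{0,\dots,h\}$. There are at most $J^{6h}$ tuples $(T_1,\dots,T_h)\in\cR^h$ of subsets of $\{0,\dots,J\}$ such that each $j$ lies in exactly $v_j$ of the entries.
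\end{claim}
\begin{proof}
We apply Lemma~\ref{lem-upper} with $t=J^2$. Let $|G|\le hJ^2$. Fix which entries of the tuple lie in $G$, their values, and the pattern of equalities among the other entries. This can be done in $O(J^{2h})$ ways. Let $U_1,\dots,U_s$ be the distinct values of the other entries, with multiplicities $c_1,\dots,c_s$. The function $\sum_lc_l\mathbf 1_{U_l}$ is prescribed, and
\[
\prod_lq(U_l)\le(J+1)^{3h}\prod_lh^{-|U_l|}.
\]
Identify $0,\dots,J$ with distinct primes, so that $U_l$ becomes a squarefree integer $u_l$ with $w(u_l)=h^{-|U_l|}$. By Lemma~\ref{lem-conv}(a), or trivially if $s=0$, the sum of $\prod_lh^{-|U_l|}$ over all choices is at most $1$. So we may take $M=O(J^{5h})$. Finally, $\sum_J(h+1)^{J+1}e^{-J^2}$ converges.
\end{proof}

Let $n$ be large and represented, and put $L:=\log\log n$ and $J:=\lfloor L^2\rfloor$. In any representation $n=(m_1d_1)\cdots(m_hd_h)$ we have $u(T(d_i))\le L$, and hence
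\[
\Omega(m_i)\le L^{3/4},\qquad \Omega(d_i)\le L/h+L^{3/4}.
\]
In particular $\Omega(n)\le2L$, so there are at most $(2L+1)^{hL^{3/4}}=e^{o(L)}$ choices for $m_1,\dots,m_h$. These determine $d_1\cdots d_h$. Let $v_j\le h$ be the number of prime factors of this product in $Q_j$, counted with multiplicity. By Claim~\ref{cl-types}, the types of the $d_i$ can be chosen in at most $J^{6h}=e^{o(L)}$ ways. Given the types, the primes from $Q_j$ can be handed out in at most $v_j!$ ways. Since $v!\le(h!)^{v/h}$ for $0\le v\le h$,
\[
\prod_jv_j!\le(h!)^{\sum_jv_j/h}\le(h!)^{L/h+L^{3/4}}.
\]
Altogether $r_B(n)\le e^{(\beta_h+o(1))L}=(\log n)^{\beta_h+o(1)}$, which proves Theorem~\ref{thm-density}.

\section{Concluding remarks}\label{sec-conclude}
We have found the optimal exponents in both forms of Erd\H{o}s's theorem for $h=2$, and their asymptotic behaviour as $h\to\infty$. Their exact values for each $h\ge3$ remain open.

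For even $h$, the configuration behind Theorem~\ref{thm-basis}(i) is extremal among sets of squarefree integers. Indeed, a subset of $\{0,1\}^d$ of size $N$ contains at most $N^{\alpha_h}$ solutions of $x_1+\dots+x_{h/2}=y_1+\dots+y_{h/2}$. This was proved by Kane and Tao~\cite{KT} for $h=4$, by de Dios Pont, Greenfeld, Ivanisvili and Madrid~\cite{DGIM} for $h\le20$, and by Kova\v{c}~\cite{Kov} in general. By the Cauchy--Schwarz inequality, no $N$ squarefree integers give more than $N^{\alpha_h}$ representations of one number. Is $\alpha_h$ the true exponent for every even $h$? The first open case is whether some multiplicative basis of order $4$ satisfies $r_B(n)\le(\log n)^{\log_26+o(1)}$.

\end{document}
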